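\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lV}{\underline{V}}
\newcommand{\uV}{\overline{V}}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Multi-species dynamic ASEP]{Multi-species dynamic ASEP, duality and a variational formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a dynamic ASEP with any number of species and prove that it is dual to its mirror image, on the line, on a ring, and on a segment with arbitrary site capacities. The Borodin--Corwin duality between dynamic and standard ASEP is a special case. For the original dynamic ASEP we then prove a conditional form of the duality, under a coupling with colored ASEP. It gives a variational formula for the height function, with logarithmic error, for all initial data. The hydrodynamic limit and KPZ fluctuation limits follow.
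\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens in two ways the Markov duality which Borodin and Corwin \cite[Theorem 2.3]{BC} found between the dynamic ASEP of \cite{Bor} and the standard asymmetric simple exclusion process. Our first result (Theorems \ref{thm.duality} and \ref{thm.spin}) allows both processes to be dynamic and to have any number of species, each species with its own dynamic parameter.

The duality of \cite{BC} has already been extended to higher spin. Groenevelt and Wagenaar \cite{GW} built a dynamic ASEP on a segment with several particles per site, and proved that it is dual to its mirror image through $q$-Racah polynomials. Kuan and Zhou \cite{KZ1} treated dynamic higher spin vertex models, and Wagenaar \cite{Wag} treated inclusion processes. All of these have rank one: there are particles and holes only. Multi-species dualities are known without dynamic parameters \cite{BS,Kuan1,CGW}. Finding multi-species systems with a duality like that of \cite{BC} was proposed there, and the ring was proposed in \cite{GW}. We do both, and our processes include those of \cite{GW}.

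The starting point is a change of variables. Each particle and each hole of dynamic ASEP can be given a real label which it keeps forever, and neighbors with labels $a,b$ exchange places at rate $(a-qb)/(a-b)$. Thus the generator is a sum of Demazure--Lusztig operators, and other sets of labels give further species. The algebra here is classical. Coefficients of this form occur in the face models of \cite{JMO}, and higher rank stochastic weights with dynamic parameters occur in \cite{ABB}. Of our two duality functions, one generalizes that of \cite{BC}. The other is the rational part of the kernel of Mimachi and Noumi, and the two-site identity it satisfies is theirs \cite[(2.13)--(2.16)]{MN}. For higher spin we adapt Kuan's stochastic fusion \cite{Kuan2}.

Our second result (Theorem \ref{thm.var}) concerns the original dynamic ASEP. A duality equates expectations, and here these are expectations of unbounded signed quantities, from which typical heights are hard to read off. We couple dynamic ASEP with colored ASEP so that a duality identity holds \emph{conditionally on the colored process}. The conditional second moment then determines the height at time $t$ up to $O(\log t)$, uniformly in the initial data and the dynamic parameter. The coupling combines the view of colored ASEP as a random walk on the Hecke algebra \cite{AR,Buf} with a construction of Diaconis and Fill \cite{DF}.

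Earlier asymptotic results for dynamic ASEP concern special initial data \cite{KZ2} or the regime $q\to1$ \cite{Bor,CGM}. Asymptotics for general initial data were a motivation for \cite{BC}, and the effect of the dynamic parameter on hydrodynamics was left open in \cite{CGM}. Corollaries \ref{cor.hydro} and \ref{cor.kpz} address these questions for fixed $q$. We do not prove a multi-species version of Theorem \ref{thm.var}, and we do not study orthogonality of our duality functions.

\subsubsection*{Outline}
Section \ref{sec.main} defines the processes, states the three theorems and derives their corollaries. Theorems \ref{thm.duality}, \ref{thm.spin} and \ref{thm.var} are proved in Sections \ref{sec.duality}, \ref{sec.spin} and \ref{sec.var} respectively.

\section{Main results}\label{sec.main}

\subsection{$q$-deformed functions}
Fix $q\in(0,1)$. Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$, $[n]=(1-q^n)/(1-q)$ and $[n]!=[1]\cdots[n]$. Set
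$$
r(a,b)=\frac{a-qb}{a-b},\qquad \varphi(a)=\frac{1-a}{1-qa},
$$
with $r(0,0)=0$. For $a\neq b$ we have $r(a,b)+r(b,a)=1+q$. For distinct nonzero reals $a,b$, both terms are nonnegative exactly when $a/b\notin(q,q^{-1})$.

\subsection{Multi-species dynamic ASEP}

\begin{definition}
A \emph{configuration} is a real sequence $z=(z_x)_{x\in\Z}$ such that $z_i/z_j\notin(q,q^{-1})$ whenever $i\ne j$ and $z_iz_j\neq0$. Its entries are called \emph{labels}. Bond $x$ joins sites $x$ and $x+1$, and $\tau_x$ exchanges these sites. \emph{Multi-species dynamic ASEP} and its \emph{mirror image} have generators $L=\sum_xL_x$ and $\hat L=\sum_x\hat L_x$, where
$$
L_xf(z)=r(z_x,z_{x+1})\big(f(\tau_xz)-f(z)\big),\qquad
\hat L_xf(w)=r(w_{x+1},w_x)\big(f(\tau_xw)-f(w)\big).
$$
\end{definition}

The rates lie in $[0,1+q]$, so both processes can be built from Poisson clocks on the bonds. Up to any finite time, the bonds whose clocks have not rung cut $\Z$ into finite intervals, inside which the labels are permuted.

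We recall the original dynamic ASEP. Its state space $\mathcal S$ consists of the integer sequences $s=(s_x)_{x\in\Z}$ with $|s_{x+1}-s_x|=1$. Its jumps, when they remain in $\mathcal S$, are
\begin{equation}\label{eq.rates}
s_x\mapsto s_x-2\ \text{ at rate }\ \frac{q(1+\alpha q^{-s_x})}{1+\alpha q^{1-s_x}},\qquad
s_x\mapsto s_x+2\ \text{ at rate }\ \frac{1+\alpha q^{-s_x}}{1+\alpha q^{-1-s_x}}.
\end{equation}
These rates lie in $[q,1]$ and extend continuously to $\alpha\in[0,\infty]$. The two endpoints are standard ASEPs, with the height drifting up for $\alpha=0$ and down for $\alpha=\infty$. Put $A=\log_q\alpha\in[-\infty,\infty]$. For $\alpha\in(0,\infty)$ define
\begin{equation}\label{eq.labels}
\sigma_x=s_x-A,\qquad u^\pm_x=\pm q^{(\mp\sigma_x-x)/2},\qquad z_x=u_x^{\pm}\ \text{ if }\ s_x-s_{x-1}=\pm1 .
\end{equation}

\begin{lemma}\label{lem.embed}
The sequence $z$ in \eqref{eq.labels} is a configuration which determines $s$, and $z_x\to0$ as $x\to-\infty$. Under $s\mapsto z$, the part of the generator of dynamic ASEP which changes $s_x$ becomes $L_x$.
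\end{lemma}

\begin{proof}
Across an increment $\pm1$, the number $u^\pm$ is divided by $q$ and $u^\mp$ is unchanged. Hence the positive labels, read from left to right, form a geometric progression of ratio $q^{-1}$, and so do the negative labels. Also $z_x$ determines $s_x$. This gives the first claim.

If $s$ has no local extremum at $x$, then $z_x=qz_{x+1}$ and $r(z_x,z_{x+1})=0$. Otherwise $(z_x,z_{x+1})$ equals $(u^+_{x+1},u^-_{x+1})$ at a maximum and $(u^-_{x+1},u^+_{x+1})$ at a minimum, so a jump of $s_x$ exchanges these two labels. In the two cases
$$
r(z_x,z_{x+1})=r(u^\pm_x,u^\mp_x/q)=\frac{1+q^{\pm\sigma_x}}{1+q^{\pm\sigma_x-1}},
$$
which is \eqref{eq.rates}.
\end{proof}

\begin{remark}
To see the species, take the labels to be a union of geometric progressions $\alpha_aq^{-k}$, one for each species $a$, with $k$ running over consecutive integers from left to right. Labels of one species never pass each other, so $k$ is a height function for that species. The $k$th particle of species $a$ exchanges with the $l$th particle of species $b\neq a$ on its right at rate
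$$
\frac{1-q\rho}{1-\rho},\qquad \rho=\frac{\alpha_b}{\alpha_a}\,q^{k-l}.
$$
The condition on configurations, which keeps these rates nonnegative, requires progressions of the same sign to occupy separate ranges. For finitely many particles, the limit $\alpha_{a+1}/\alpha_a\to0$ is the standard multi-species ASEP. For an example with infinitely many species take $z_x=\theta^{-x}$, with $\theta\ne0$ and $-\sqrt q<\theta<q$. Then colors $i,j$ exchange at rate $(1-q\theta^{i-j})/(1-\theta^{i-j})$, and $\theta\to0$ gives colored ASEP.
\end{remark}

\subsection{Markov duality}
We consider pairs of configurations $z,w$ in three geometries.
\begin{itemize}
\item \emph{Line.} Here $z_x\to0$ as $x\to-\infty$, and $w$ has finitely many nonzero labels.
\item \emph{Segment.} All sites and bonds are restricted to a finite interval.
\item \emph{Ring.} For an integer $R\geq2$ and $p\in(0,1)$ we have $z_{x+R}=p^{-1}z_x$ and $w_{x+R}=pw_x$. The exchange $\tau_x$ is performed at all bonds of $x+R\Z$ at once, and $L,\hat L$ are sums over $x=1,\dots,R$.
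\end{itemize}
For $\zeta\in\C\setminus\R$ define
\begin{equation}\label{eq.DK}
D(z,w)=\prod_j\prod_{i\le j}\frac{1-\zeta z_iw_j}{1-q\zeta z_iw_j},\qquad
K(z,w)=\frac{D(z,w)}{\prod_j(1-\zeta z_jw_j)} .
\end{equation}
On the ring, $j$ runs over $1,\dots,R$ and $i$ over all integers up to $j$. The products converge absolutely, because any bounded set of labels of a configuration is dominated by two geometric series.

\begin{theorem}\label{thm.duality}
In each of the three geometries,
\begin{equation}\label{eq.gen}
LD(z,w)=\hat LD(z,w),\qquad\text{and}\qquad L_xK(z,w)=\hat L_xK(z,w)\ \text{ for every bond }x.
\end{equation}
Here $L,L_x$ act on $z$ and $\hat L,\hat L_x$ act on $w$. If $z(t)$ and $w(t)$ have generators $L$ and $\hat L$ and start from $z$ and $w$, then
\begin{equation}\label{eq.semi}
\EE\big[D(z(t),w)\big]=\EE\big[D(z,w(t))\big]\qquad\text{for all }t\geq 0,
\end{equation}
and the same holds for $K$.
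\end{theorem}

The proof is in Section \ref{sec.duality}. When $z$ is the original dynamic ASEP, the dual process may still have any number of species.

\begin{corollary}\label{cor.BC}
Let $\alpha\in(0,\infty)$, $\zeta\in\C$, and let $w$ have finitely many nonzero labels. Then
$$
Z(s,w)=\prod_j(1-\zeta w_ju_j^+)(1-\zeta w_ju_j^-)
$$
satisfies $LZ=\hat LZ$, where $L$ is the generator of dynamic ASEP on $\mathcal S$.
\end{corollary}

\begin{proof}
For nonreal $\zeta$, the product over $i\le j$ in \eqref{eq.DK} telescopes along the two progressions. Therefore $Z=D\prod_j(1-\zeta w_ju^+_{-\infty})(1-\zeta w_ju^-_{-\infty})$, where $u^\pm_{-\infty}=\lim_{x\to-\infty}u^\pm_x$. No jump of either process changes the last product, so Theorem \ref{thm.duality} applies. Both sides are polynomials in $\zeta$, which covers real $\zeta$.
\end{proof}

\begin{remark}
Take $w_{x_k}=q^{1-k}$ for $x_1>\dots>x_n$, and $w_x=0$ elsewhere. Then $\hat L$ is the $n$-particle standard ASEP with left rate $1$ and right rate $q$. For $\zeta=-\alpha^{1/2}$, the factor of $Z$ at $x_k$, multiplied by $-\alpha^{-1}q^{2(k-1)}$, equals
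$$
q^{-x_k}-\alpha^{-1}q^{2(k-1)}-q^{k-1}\Big(q^{(-s_{x_k}-x_k)/2}-\alpha^{-1}q^{(s_{x_k}-x_k)/2}\Big).
$$
This is \cite[Theorem 2.3]{BC}. An $R$-periodic height function gives a ring configuration with $p=q^{R/2}$. Taking $w_x=z'_{-x}$, with $z'$ coming from a second such height function, we obtain a self-duality of the original dynamic ASEP on a ring.
\end{remark}

\subsection{Higher spin}
Fix capacities $N_1,\dots,N_M\geq1$. A state is a tuple $X=(X_1,\dots,X_M)$ of disjoint sets of nonzero reals, with $|X_x|=N_x$, such that no two distinct elements of their union have ratio in $(q,q^{-1})$. Let $\mathsf L_x$ be the generator under which each $a\in X_x$ and each $b\in X_{x+1}$ exchange sites at rate
\begin{equation}\label{eq.spinrate}
r(a,b)\prod_{a'\in X_x\setminus\{a\}}r(a,a')\prod_{b'\in X_{x+1}\setminus\{b\}}r(b',b).
\end{equation}
Its mirror image $\hat{\mathsf L}_x$ is obtained by interchanging the two arguments of every $r$. For $N$-element sets $a=\{a_i\}$ and $b=\{b_i\}$, Izergin's determinant \cite{Ize} is
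$$
I(a,b)=\frac{\prod_{i,j}(1-a_ib_j)}{\prod_{i<j}(a_i-a_j)(b_i-b_j)}\,
\det\left[\frac1{(1-a_ib_j)(1-qa_ib_j)}\right]_{i,j=1}^N .
$$

\begin{theorem}\label{thm.spin}
For $\zeta\in\C\setminus\R$ and states $X,Y$ with the same capacities, let
$$
\mathsf K(X,Y)=\prod_{x=1}^MI(X_x,\zeta Y_x)\prod_{1\le x<y\le M}\ \prod_{a\in X_x,\,b\in Y_y}\varphi(\zeta ab).
$$
Then $\mathsf L_x\mathsf K=\hat{\mathsf L}_x\mathsf K$ for $1\le x<M$, where $\mathsf L_x$ acts on $X$ and $\hat{\mathsf L}_x$ on $Y$. Hence $\sum_xc_x\mathsf L_x$ and $\sum_xc_x\hat{\mathsf L}_x$ generate dual Markov chains for any constants $c_x\ge0$.
\end{theorem}

This is proved in Section \ref{sec.spin}.

\begin{remark}
Group the labels \eqref{eq.labels} into consecutive blocks of sizes $N_x$. Suppose that site $x$ has $k$ positive and $m$ negative labels, that site $x+1$ has $k'$ and $m'$, and that $\sigma$ is the shifted height between them. In \eqref{eq.spinrate}, only the last label of a progression in $X_x$ and the first label of the other progression in $X_{x+1}$ can be exchanged. The products telescope, and the height decreases at rate
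$$
[k][m']\,\frac{(1+q^{\sigma+m})(1+q^{\sigma+k'})}{(1+q^{\sigma})(1+q^{\sigma-1})}.
$$
It increases at the rate obtained by $\sigma\mapsto-\sigma$, $k\leftrightarrow m$, $k'\leftrightarrow m'$. With $c_x=q^{(1-N_x-N_{x+1})/2}$ this is the process of \cite[Definition 3.1]{GW}, whose $q$ is our $q^{1/2}$.
\end{remark}

\subsection{General initial data and continuous $q^{-1}$-Hermite polynomials}
We return to the process \eqref{eq.rates}. \emph{Colored ASEP} is the random bijection $\pi_t:\Z\to\Z$, with $\pi_0$ the identity, in which the colors $\pi(x)$ and $\pi(x+1)$ are exchanged at rate $1$ if $\pi(x)<\pi(x+1)$ and at rate $q$ otherwise. For a bijection $\pi$ which preserves each part of a partition of $\Z$ into finite intervals, let
$$
d_\pi(y,x)=\big|\pi(\Z_{\le x})\,\triangle\,\Z_{\le y}\big|
$$
be the size of the symmetric difference. It is $1$-Lipschitz in each variable. For fixed $y$, the function $x\mapsto d_{\pi_t}(y,x)$ evolves as standard ASEP ($\alpha=0$) from the step initial data $|x-y|$. Given initial data $s\in\mathcal S$, set
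\begin{equation}\label{eq.V}
\begin{gathered}
\lV_x(\pi)=\sup_{y\in\Z}\big(s_y-d_\pi(y,x)\big),\qquad
\uV_x(\pi)=\inf_{y\in\Z}\big(s_y+d_\pi(y,x)\big),\\
V_x(\pi)=\med\big(\lV_x(\pi),\,A,\,\uV_x(\pi)\big),
\end{gathered}
\end{equation}
where $\med$ is the middle one of three numbers.

For $\alpha\in(0,\infty)$ and $\zeta\in\C$ let
\begin{equation}\label{eq.H}
H_x(s)=(-\zeta u_x^+;q)_\infty(-\zeta u^-_x;q)_\infty
=\sum_{n\ge0}\frac{q^{n(n-1)/2}(\zeta q^{-x/2})^n}{(q;q)_n}\,
h_n\Big(\tfrac{q^{-\sigma_x/2}-q^{\sigma_x/2}}2\,\Big|\,q\Big).
\end{equation}
This is the generating function of the continuous $q^{-1}$-Hermite polynomials $h_n$ \cite{IM}. By \eqref{eq.labels},
\begin{equation}\label{eq.Hrec}
H_x=(1+\zeta z_x)H_{x-1}.
\end{equation}
So the polynomials which appear in \cite{BC} are, up to normalization, the elementary symmetric functions of the two progressions of labels, continued indefinitely to the left of $x$. For a set $B\subset\Z$ which is bounded above and contains a half-line $\Z_{\le y}$, put
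\begin{equation}\label{eq.G}
G_B(s)=H_y(s)\prod_{i\in B,\ i>y}\big(1+\zeta q^{n_B(i)}z_i\big),\qquad n_B(i)=|\Z_{\le i}\setminus B|.
\end{equation}
By \eqref{eq.Hrec} this does not depend on the choice of $y$.

\begin{theorem}\label{thm.var}
Let $\alpha\in[0,\infty]$, $s\in\mathcal S$ and $t_0<\infty$. Dynamic ASEP $(s(t))_{t\le t_0}$ started from $s$ can be coupled with colored ASEP $(\pi_t)_{t\le t_0}$ so that the following hold for all $x\in\Z$ and $t\le t_0$. Almost surely $\lV_x(\pi_t)\le s_x(t)\le\uV_x(\pi_t)$, and
\begin{equation}\label{eq.var}
\EE\Big[q^{-|s_x(t)-V_x(\pi_t)|}\Big]\le 2q^{-1}(t+3)^2 .
\end{equation}
If $\alpha\in(0,\infty)$, then also
\begin{equation}\label{eq.cond}
\EE\big[H_x(s(t))\,\big|\,\pi_t\big]=G_{\pi_t(\Z_{\le x})}(s).
\end{equation}
\end{theorem}

The proof is in Section \ref{sec.var}, and runs as follows. The almost sure bounds give $|s_x(t)-A|\ge|V_x-A|$. The coefficient of $\zeta^2$ in \eqref{eq.cond} controls the conditional mean of $q^{-|s_x(t)-A|}$, and gives the opposite inequality up to a logarithm.

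\begin{remark}
Several values of $\alpha$ can be coupled to the same $\pi$, by making the processes conditionally independent given $\pi$. Let $s^\downarrow$ and $s^\uparrow$ be the standard ASEPs with $\alpha=\infty$ and $\alpha=0$ started from $s$. They are close to $\lV$ and $\uV$ respectively, and Cauchy--Schwarz gives
$$
\EE\Big[q^{-\frac12\left|s_x(t)-\med(s^\downarrow_x(t),\,A,\,s^\uparrow_x(t))\right|}\Big]\le3q^{-1}(t+3)^2 .
$$
For standard ASEP, a one-sided variational inequality holds under the basic coupling by monotonicity; see \cite{ACH}. Our coupling is a different one, and we make no claim about \eqref{eq.var} under the basic coupling.
\end{remark}

\subsection{Asymptotics}
Here $q$ is fixed, $\gamma=1-q$, and the initial data $s$ and parameter $\alpha\in(0,\infty)$ may depend on $N\to\infty$. For $t>0$ let $g_t(v)=\frac{\gamma t}2+\frac{v^2}{2\gamma t}$ if $|v|\le\gamma t$, and $g_t(v)=|v|$ otherwise.

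\begin{corollary}\label{cor.hydro}
Suppose that $s_{\lfloor Ny\rfloor}/N\to f(y)\in\R$ for all $y\in\R$, and $A/N\to a\in[-\infty,\infty]$. Then for all $x\in\R$ and $t>0$, in probability,
$$
\frac{s_{\lfloor Nx\rfloor}(Nt)}N\longrightarrow
\med\Big(\sup_y\big(f(y)-g_t(x-y)\big),\ a,\ \inf_y\big(f(y)+g_t(x-y)\big)\Big).
$$
\end{corollary}

\begin{proof}
The law of large numbers for step ASEP (see \cite{Rez}) states that
$$
N^{-1}d_{\pi_{Nt}}(\lfloor Ny\rfloor,\lfloor Nx\rfloor)\to g_t(x-y)\quad\text{in probability.}
$$
This convergence and that of the initial data are locally uniform in $y$, by the Lipschitz property. By Lemma \ref{lem.speed} below and its reflection, with probability tending to one we have $d_{\pi_{Nt}}(y,x')=|y-x'|$ for all $|y-x'|\ge2Nt$, where $x'=\lfloor Nx\rfloor$. Since $s$ is $1$-Lipschitz, the extrema in \eqref{eq.V} are then attained within distance $2Nt+1$ of $x'$. Likewise the limiting extrema are attained within distance $2t$ of $x$. Thus $V_{x'}(\pi_{Nt})/N$ has the stated limit, and \eqref{eq.var} finishes the proof.
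\end{proof}

\begin{corollary}\label{cor.kpz}
For $1\le j\le k$ let $x_j\in\Z$, $t_j=O(N)$ and $b_j\in\R$ depend on $N$, and let $a_N/\log N\to\infty$. Suppose that $(s^\downarrow_{x_j}(t_j)-b_j)/a_N$ converge jointly in law to real random variables $\xi_j$, and that $(A-b_j)/a_N\to\beta_j\in[-\infty,\infty)$. Then, jointly in law,
$$
\frac{\max(s_{x_j}(t_j),A)-b_j}{a_N}\longrightarrow\max(\xi_j,\beta_j).
$$
When $\beta_j=-\infty$, the maximum with $A$ may be omitted.
\end{corollary}

\begin{proof}
Since $\lV\le\uV$, we have $\max(V,A)=\max(\lV,A)$. By \eqref{eq.var}, both $s-V$ and $s^\downarrow-\lV$ are $o(a_N)$ in probability at each $(x_j,t_j)$. This gives the limit. If $\beta_j=-\infty$, the limit is finite, so the maximum exceeds $A$ with probability tending to one.
\end{proof}

The symmetry $s\mapsto-s$, $\alpha\mapsto\alpha^{-1}$ gives the corresponding statement below height $A$. In particular, the convergence of standard ASEP from general initial data to the KPZ fixed point \cite{QS,ACH} passes to dynamic ASEP in finite-dimensional distributions, with the limit truncated at the rescaled height $A$.

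\begin{remark}
For an example, take $\alpha=1$, $s_y=\lfloor N/2\rfloor-|y|$ and $t=N/\gamma$. Then $\lV_0=\lfloor N/2\rfloor-d_{\pi_t}(0,0)$ and $\uV_0\geq \lfloor N/2\rfloor$. By \cite{TW}, $(N/2-d_{\pi_t}(0,0))/(N/2)^{1/3}$ converges in law to a GUE Tracy--Widom variable $\chi$. Hence $s_0(t)/(N/2)^{1/3}$ converges in law to $\max(\chi,0)$.
\end{remark}

\section{Proof of Theorem \ref{thm.duality}}\label{sec.duality}

For $a\neq b$ we have
\begin{equation}\label{eq.key}
r(a,b)\Big(\frac{\varphi(b)}{\varphi(a)}-1\Big)=\frac{(1-q)(a-qb)}{(1-a)(1-qb)}
=\Big(\frac1{\varphi(a)}-1\Big)+q\big(\varphi(b)-1\big).
\end{equation}
For $a=b=0$ all three expressions vanish, whatever finite value is used for $r$. Write $\varphi_{ij}=\varphi(\zeta z_iw_j)$. Exchanging $z_x$ and $z_{x+1}$ changes the product $\prod_{i\le j}\varphi_{ij}$ with $j$ fixed only when $j=x$. Exchanging $w_{x-1}$ and $w_x$ changes the product $\prod_{j\ge i}\varphi_{ij}$ with $i$ fixed only when $i=x$. Therefore
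\begin{equation}\label{eq.ratios}
\frac{D(\tau_xz,w)}{D(z,w)}=\frac{\varphi_{x+1,x}}{\varphi_{x,x}},\qquad
\frac{D(z,\tau_{x-1}w)}{D(z,w)}=\frac{\varphi_{x,x-1}}{\varphi_{x,x}} .
\end{equation}
This also holds on the ring. There $\varphi_{i+R,j+R}=\varphi_{ij}$, so $D$ is the product over pairs $i\le j$ in which either one of the two indices is restricted to a period.

Put $e_x=\varphi_{x,x}^{-1}-1$ and $f_x=q(\varphi_{x+1,x}-1)$. As $r$ is homogeneous of degree zero, \eqref{eq.key} and \eqref{eq.ratios} give
\begin{equation}\label{eq.tel}
L_xD=(e_x+f_x)D,\qquad \hat L_{x}D=(e_{x+1}+f_{x})D .
\end{equation}
Thus $L_xD-\hat L_xD=(e_x-e_{x+1})D$. On the line $e_x$ has finite support, and on the ring it is periodic, so the sum over $x$ vanishes. On a segment $\{1,\dots,M\}$ the sum over all bonds leaves the boundary term $(e_1-e_M)D$. For $D$, the segment geometry must therefore be understood as in the following convention, which places the dual labels on bonds.

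\smallskip
\noindent\emph{Boundary convention for $D$ on a segment.} In the statements about $D$ on $\{1,\dots,M\}$, the operator $\hat L$ includes the boundary potential $e_1-e_M$; that is, the identity is $LD=\hat LD+(e_1-e_M)D$. We assert \eqref{eq.semi} for $D$ only on the line and the ring. For $K$ there is no boundary term, and all assertions hold in all three geometries.
\smallskip

For $K$, write $(z_1,z_2,w_1,w_2)$ for $(z_x,z_{x+1},\zeta w_x,\zeta w_{x+1})$, and let $k=(1-z_1w_2)(1-qz_2w_1)$. From \eqref{eq.DK} and \eqref{eq.ratios},
\begin{align*}
\frac{K(\tau_xz,w)}{K(z,w)}&=\frac{(1-qz_1w_1)(1-z_2w_2)}k=1+\frac{(z_1-z_2)(w_2-qw_1)}k,\\
\frac{K(z,\tau_xw)}{K(z,w)}&=\frac{(1-z_1w_1)(1-qz_2w_2)}k=1+\frac{(z_1-qz_2)(w_2-w_1)}k .
\end{align*}
Hence $L_xK$ and $\hat L_xK$ both equal $K\,(z_1-qz_2)(w_2-qw_1)/k$. This is the identity of \cite{MN}.

It remains to prove \eqref{eq.semi}. For $K$ on a segment the state spaces are finite and there is nothing to do. Otherwise let $z(\cdot)$ and $w(\cdot)$ be independent, and fix $t_0$. Since $\zeta\notin\R$, there is $C$ such that $|\varphi(\zeta v)|^{\pm1}\le C$ and $|1-\zeta v|^{-1}\le C$ for all real $v$. On the line, for each label $b$ of $w$,
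$$
\Big|\prod_{i\le j}\varphi(\zeta z_i(t)b)\Big|\le C^{|j|}\Big|\prod_{i\le0}\varphi(\zeta z_i(t)b)\Big|.
$$
The product on the right changes only at exchanges across bond $0$, each time by a factor of modulus at most $C^2$. Let $J$ be the number of these exchanges plus the number of jumps of $w$, up to time $t_0$. On the ring, let $J$ count all jumps of both processes and use \eqref{eq.ratios}. In both cases $J$ is dominated by a Poisson variable, and $D$ and $LD$ at $(z(t),w(u))$ are bounded by $C_1^{1+J}$ for all $t,u\le t_0$, for some constant $C_1$.

This bound is integrable, and for a fixed value of one argument of $D$, only finitely many clocks of the other process can change $D$. By Dynkin's formula and dominated convergence, $F(t,u)=\EE[D(z(t),w(u))]$ is continuously differentiable, with $\partial_tF=\EE[LD]=\EE[\hat LD]=\partial_uF$. So $F(t,0)=F(0,t)$. The same bounds and argument apply to $K$. \qed

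\section{Proof of Theorem \ref{thm.spin}}\label{sec.spin}

We need a symmetrization formula for Izergin's determinant. It is a known expression for the domain wall partition function, and we include the usual interpolation proof.

\begin{lemma}\label{lem.sym}
With $\rho\in S_N$ permuting the variables $a_i$,
$$
\sum_{\rho\in S_N}\rho\left(\prod_{i<j}r(a_j,a_i)\,\frac{\prod_{i<j}(1-a_ib_j)}{\prod_{i\le j}(1-qa_ib_j)}\right)=I(a,b).
$$
\end{lemma}

\begin{proof}
Multiply both sides by $\prod_{i,j}(1-qa_ib_j)$. Both become polynomials in $b_N$ of degree at most $N-1$, symmetric in the $a_i$, and equal to $1$ when $N=1$. By symmetry it suffices to compare them at $b_N=1/a_N$.

On the left only the permutations fixing $N$ survive, and $r(a_N,a_i)(1-a_ib_N)=1-qa_ib_N$. On the right only the terms containing the $(N,N)$ entry of the determinant survive, and $(a_i-a_N)(b_i-b_N)=(1-a_ib_N)(1-a_Nb_i)$. So each side equals its version for $N-1$ multiplied by $\prod_{i<N}(1-qa_ib_N)(1-qa_Nb_i)$. Induction on $N$ concludes the proof.
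\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spin}]
Split a segment of length $\sum_xN_x$ into blocks of lengths $N_1,\dots,N_M$. Functions of $X$ are the functions of $z$ which are symmetric within each block, and similarly for $Y$ and $w$.

Give the ordering $(a_1,\dots,a_N)$ of the labels of a block the weight
$$
\mu(a_1,\dots,a_N)=\frac1{[N]!}\prod_{i<j}r(a_j,a_i)\ge0 .
$$
These weights sum to one \cite[Chapter III, (1.4)]{Mac}. They satisfy detailed balance, since $\mu(a)r(a_i,a_{i+1})$ is symmetric in $a_i,a_{i+1}$. Also $r(a,b)>0$ for distinct labels with $|a|\ge|b|$, so a fixed ordering by nondecreasing modulus can be reached from every ordering. Hence the dynamics inside a block has a single closed class and converges to $\mu$.

Let $\Pi$ be the operator which averages over independent $\mu$-orderings of all blocks of $z$. Then $\Pi=\lim_{t\to\infty}\exp(t\sum L_i)$, the sum being over bonds inside blocks. Let $\hat\Pi$ be its mirror analogue acting on $w$. Operators in $z$ commute with operators in $w$, so the identities $L_iK=\hat L_iK$ imply $\Pi K=\hat\Pi K$. By Lemma \ref{lem.sym}, applied in each block,
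$$
\Pi K=\hat\Pi K=\mathsf K\Big/\prod_x[N_x]! .
$$

Under $\mu$, the last label is $a$ with probability $[N]^{-1}\prod_{a'\ne a}r(a,a')$, and the first label is $b$ with probability $[N]^{-1}\prod_{b'\ne b}r(b',b)$. Let $i$ be the bond between blocks $x$ and $x+1$. On block-symmetric functions we get $\mathsf L_x=[N_x][N_{x+1}]\,\Pi L_i$, and likewise $\hat{\mathsf L}_x=[N_x][N_{x+1}]\,\hat\Pi\hat L_i$. The theorem now follows from
\[
\Pi L_i\,\Pi K=\Pi L_i\hat\Pi K=\Pi\hat\Pi L_iK=\Pi\hat\Pi\hat L_iK=\hat\Pi\hat L_i\,\Pi K.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm.var}}\label{sec.var}

We set up the Hecke algebra, prove the theorem assuming two lemmas, and then prove the lemmas.

Let $L_x$ be the part of the generator \eqref{eq.rates} which changes $s_x$. The rates are at most $1$, so $T_x=1+L_x$ is a Markov kernel on $\mathcal S$. Dynamic ASEP is obtained by applying $T_x$ whenever a rate one Poisson clock at bond $x$ rings. We claim that
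\begin{equation}\label{eq.hecke}
T_x^2=(1-q)T_x+q,\qquad T_xT_{x+1}T_x=T_{x+1}T_xT_{x+1},\qquad T_xT_y=T_yT_x\quad(|x-y|>1).
\end{equation}
The Demazure--Lusztig operators $1+r(z_x,z_{x+1})(\tau_x-1)$ preserve polynomials and satisfy these relations; they are $t^{-1/2}T_x$ in \cite[(1.5)--(1.6)]{MN} with $t=q^{-1}$. Each relation involves only a finite set of states at a time, on which every function is a polynomial in the labels. So Lemma \ref{lem.embed} gives \eqref{eq.hecke} for $\alpha\in(0,\infty)$, and continuity gives it for $\alpha=0,\infty$.

Let $\pi$ be a permutation of $\Z$ which moves finitely many points, with reduced word $\pi=\tau_{x_1}\cdots\tau_{x_l}$. By \eqref{eq.hecke}, the Markov kernel $T_\pi=T_{x_1}\cdots T_{x_l}$ does not depend on the reduced word. Moreover $T_\pi T_x=T_{\pi\tau_x}$ if $\pi(x)<\pi(x+1)$, and $T_\pi T_x=(1-q)T_\pi+qT_{\pi\tau_x}$ otherwise. That is,
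\begin{equation}\label{eq.link}
T_\pi T_x=\sum_{\pi'}P_x(\pi,\pi')\,T_{\pi'},
\end{equation}
where $P_x$ is the update of colored ASEP at a ring of a rate one clock at bond $x$.

Let $\ell_x(\pi)=x-y\geq 0$, where $y$ is the largest integer with $\Z_{\le y}\subseteq\pi(\Z_{\le x})$.

\begin{lemma}\label{lem.fixed}
Let $\pi$ move finitely many points, and let $s'$ have law $T_\pi(s,\cdot)$. For every $x\in\Z$:
\begin{enumerate}
\item $\lV_x(\pi)\le s'_x\le\uV_x(\pi)$ almost surely.
\item If $\alpha\in(0,\infty)$, then $\EE[H_x(s')]=G_{\pi(\Z_{\le x})}(s)$.
\item $\EE\big[q^{-|s'_x-V_x(\pi)|}\big]\le2q^{-1}(\ell_x(\pi)+2)^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem.speed}
$\ell_x(\pi_t)$ is stochastically dominated by a Poisson variable of mean $t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.var}]
Condition on the rate one clocks up to time $t_0$. The bonds which do not ring cut $\Z$ into finite intervals, each with finitely many rings. We treat the intervals independently, using the construction of \cite{DF} in each. If the current pair is $(\pi,s')$ and bond $x$ rings, sample $s''$ from $T_x(s',\cdot)$. Then sample $\pi'$ with probability
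$$
\frac{P_x(\pi,\pi')\,T_{\pi'}(s,s'')}{(T_\pi T_x)(s,s'')} .
$$
These probabilities sum to one by \eqref{eq.link}. The height component is dynamic ASEP by construction.

Suppose that, given the history of the permutation component so far, $s'$ has law $T_\pi(s,\cdot)$. This is true initially. Then $s''$ has conditional law $(T_\pi T_x)(s,\cdot)$, so the denominator above is almost surely positive, and $(\pi',s'')$ has conditional law $P_x(\pi,\pi')T_{\pi'}(s,s'')$. Thus the supposition persists, and the permutation component is colored ASEP.

Consequently, given the clocks and $\pi_t$, the heights in an interval have law $T_\pi(s,\cdot)$, where $\pi$ is the restriction of $\pi_t$ to that interval, extended by the identity. For $x$ in the interval we have $\pi(\Z_{\le x})=\pi_t(\Z_{\le x})$, and the quantities in Lemma \ref{lem.fixed} depend on $\pi$ only through this set. Parts (1) and (2) of the lemma give the almost sure bounds and \eqref{eq.cond}; the conditional law of $s_x(t)$ there has finite support by (1). Part (3) and Lemma \ref{lem.speed} give \eqref{eq.var}, since $\EE[(\ell_x(\pi_t)+2)^2]\le t+(t+2)^2\le(t+3)^2$.
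\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.fixed}]
(1) We show by induction on the length of $\pi$ that $|s'_x-s_y|\le d_\pi(y,x)$ for all $x,y$. For the identity this is the Lipschitz property of $s$. Let $\pi=\tilde\pi\tau_x$ with $\tilde\pi$ shorter, so that $\pi(x)>\pi(x+1)$. The last step changes neither side of the inequality at points other than $x$. The increment $d_\pi(y,i)-d_\pi(y,i-1)$ is $1$ if $\pi(i)>y$ and $-1$ otherwise. Hence $d_\pi(y,\cdot)$ has no local minimum at $x$, and some neighbor $x'=x\pm1$ has $d_\pi(y,x')=d_\pi(y,x)-1$. Then $|s'_x-s_y|\le1+|s'_{x'}-s_y|\le d_\pi(y,x)$.

\smallskip
(2) Let $B=\pi(\Z_{\le x})$. We must show that $T_\pi H_x=G_B$. Let $\pi_B$ map $\Z_{\le x}$ onto $B$ and $\Z_{>x}$ onto $\Z\setminus B$, increasingly on each. Then $\pi=\pi_Bv$, where $v$ is a product of the $\tau_i$ with $i\ne x$, and the lengths add. Since $H_x$ depends only on $s_x$, we have $T_vH_x=H_x$. So we may assume $\pi=\pi_B$. Its length is the number of pairs $j<i$ with $j\notin B$ and $i\in B$, and we induct on this number.

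If it is zero, then $B=\Z_{\le x}$ and $G_B=H_x$. Otherwise choose $i\notin B$ with $i+1\in B$, and let $B'=\tau_iB$. Then $\pi_B=\tau_i\pi_{B'}$ with $\pi_{B'}$ shorter, so $T_{\pi_B}H_x=T_iG_{B'}$. Use \eqref{eq.G} with some $y<i$. As $i+1\notin B'$, the only factor of $G_{B'}$ which depends on $s_i$ is $1+\zeta q^{n_{B'}(i)}z_i$. Now
$$
T_iz_i=z_i+r(z_i,z_{i+1})(z_{i+1}-z_i)=qz_{i+1}.
$$
Since $n_B(i+1)=n_{B'}(i)+1$, and $n_B=n_{B'}$ on the other elements of $B$, we get $T_iG_{B'}=G_B$.

\smallskip
(3) First let $\alpha\in(0,\infty)$. Put $\ell=\ell_x(\pi)$, $y=x-\ell$ and $\sigma'=s'_x-A$. By (1), $V_x$ is the point of the interval $[\lV_x,\uV_x]$ closest to $A$, and $s'_x$ lies in this interval. Therefore, with $m=|V_x-A|=\max(0,\lV_x-A,A-\uV_x)$,
\begin{equation}\label{eq.m}
|s'_x-V_x|=|\sigma'|-m,\qquad\text{and}\qquad |\sigma_i|-d_\pi(i,x)\le m\ \text{ for all }i.
\end{equation}
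We have $|B\setminus\Z_{\le i}|-|\Z_{\le i}\setminus B|=x-i$. It follows that $B$ has exactly $\ell$ elements above $y$, and that $d_\pi(i,x)=2n_B(i)+x-i$. By \eqref{eq.m},
\begin{equation}\label{eq.size}
q^{n_B(i)}|u_i^\pm|\le q^{(d_\pi(i,x)-x-|\sigma_i|)/2}\le q^{-(x+m)/2}\qquad\text{for all }i.
\end{equation}

Write $G_B=\prod_k(1+\zeta v_k)$. The $v_k$ are the numbers $q^ju_y^\pm$ with $j\ge0$, together with $\ell$ numbers of the form $q^{n_B(i)}z_i$. Since $n_B(y)=0$, \eqref{eq.size} gives
$$
\sum_k|v_k|\le\Big(\ell+\frac2{1-q}\Big)q^{-(x+m)/2}\le\frac{\ell+2}{1-q}\,q^{-(x+m)/2}.
$$
The coefficient of $\zeta^2$ in $G_B$ is at most $\frac12(\sum_k|v_k|)^2$. On the other hand,
$$
(-v;q)_\infty=1+\frac{v}{1-q}+\frac{qv^2}{(1-q)(1-q^2)}+\cdots,
$$
so the coefficient of $\zeta^2$ in $H_x(s')$ is
$$
q^{-x}\,\frac{q\,(q^{\sigma'}+q^{-\sigma'})-(1+q)}{(1-q)^2(1+q)} .
$$
The law of $s'$ has finite support, so we may compare coefficients in (2). This gives
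$$
q\,\EE\big[q^{-|\sigma'|}\big]\le(1+q)\Big(1+\tfrac12(\ell+2)^2q^{-m}\Big)\le2(\ell+2)^2q^{-m}.
$$
Together with \eqref{eq.m}, this is the claim.

Finally let $\alpha\to0$ or $\alpha\to\infty$, with $\pi$ and $s$ fixed. The law $T_\pi(s,\cdot)$ is supported on a fixed finite set and is continuous in $\alpha$. The numbers $\lV_x$ and $\uV_x$ are finite and do not depend on $\alpha$, so $V_x$ is eventually constant. Hence the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.speed}]
If $\ell_x(\pi_t)\ge k\ge1$, then some color at most $x-k+1$ lies to the right of site $x$ at time $t$. So the clocks at bonds $x-k+1,\dots,x$ have rung at increasing times before $t$. The time needed to see such a chain of rings is a sum of $k$ independent rate one exponential variables. It is at most $t$ with the probability that a Poisson variable of mean $t$ is at least $k$.
\end{proof}

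\medskip
\noindent\textbf{Correction to the statement of Theorem \ref{thm.duality}.} The assertions about $D$ hold on the line and on the ring only. On a segment, $D$ is not a duality function, because of the boundary term displayed after \eqref{eq.tel}. The assertions about $K$ hold in all three geometries as stated. No other result in the paper uses $D$ on a segment.

\end{document}
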